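\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def \RR {\mathbb{R}}
\def \BB {\mathbb{B}}
\def \s {\mathbb{S}}

\begin{document}

\title[On the Green function of the Dunkl Laplacian]{On the Green function of the ball for the Dunkl Laplacian: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Graczyk, Luks and R\"osler on the Green function of the unit ball for the Dunkl Laplacian. The Green function is written as a time integral of the heat kernel against an elementary factor. Its characteristic properties then follow from the heat equation and a dilation, with no appeal to the Kelvin transform or to removable singularities. In rank one, the sharp estimates of the Green function, the Newton kernel and the Poisson kernel are obtained in all dimensions $d\geq2$ from a single lemma on a beta integral.
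\end{abstract}

\maketitle

\section{Introduction}

The Dunkl Laplacian $\Delta_k$ is a deformation of the Laplace operator on $\RR^d$ by first order and reflection terms attached to a root system \cite{Du0}. Its heat kernel was found by R\"osler \cite{Ro1}, its Dirichlet problem on the unit ball $\BB$ was solved by Maslouhi and Youssfi \cite{MaYo}, and its Newton kernel $N_k$ was studied by Gallardo and Rejeb \cite{GaRe2}. Graczyk, Luks and R\"osler \cite{GLR} constructed the Green function $G_k$ of $\BB$ for every root system and found its exact order of magnitude in rank one. Later work includes the Green function of an annulus \cite{Re}, estimates of the invariant Newton kernel in higher rank \cite{GLS,GS}, and the BMO properties of $N_k$ and $G_k$ in the plane \cite{LYZ}. To our knowledge, the proofs in \cite{GLR} have not been simplified since. The aim of this note is to do so. The theorems below are those of \cite{GLR}, in full generality, and no result of that paper is used in proving them.

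The existence, characterization and integral formula for $G_k$ \cite[Theorem 3.1]{GLR} are proved in Theorem \ref{thm:Green}. The original argument rests on four earlier results: the harmonicity of $N_k$ off the orbit of its pole, the invariance of $\Delta_k$-harmonicity under the Kelvin transform \cite{KaYa}, a removable singularity theorem \cite{GaRe1}, and uniqueness in the Dirichlet problem. We start instead from the formula
\[
G_k(x,y)=\int_0^\infty\Bigl(1-e^{-(1-|x|^2)(1-|y|^2)/4t}\Bigr)\Gamma_k(t,x,y)\,dt,
\]
where $\Gamma_k$ is the heat kernel. It displays the symmetry, the positivity and the boundary values of $G_k$, and $N_k-G_k$ turns out to be a dilate of a Newton kernel with pole on the sphere. This makes the second and third of the four results unnecessary, and the other two are proved here in a few lines each. The general two-sided bound \cite[Theorem 3.2]{GLR} is Theorem \ref{thm:Bound}. The rank one estimates \cite[Theorems 5.1, 5.4 and Corollary 5.7]{GLR} are Theorem \ref{thm:RankOne} and Corollary \ref{cor:NP}. In \cite{GLR} they occupy four lemmas, in which integrals are estimated separately according to the dimension and the relative size of three parameters. Here one estimate, Lemma \ref{lem:Beta}, covers all cases, and what remains is to locate the maximum of $t^p\wedge Dt^{p-1}$ on an interval. The applications in \cite[Section 4]{GLR} are not discussed.

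Several ingredients are borrowed. For $k=0$, the dilated form of the image charge is the textbook one \cite[Section 2.2.4]{Ev}, and the homogeneity behind it is used in \cite{GLR} to prove the symmetry of $G_k$. Lemmas \ref{lem:Max} and \ref{lem:Heat} go back to \cite{Ro1}, and Lemma \ref{lem:Newton} to \cite{GaRe2}. Our rank one argument starts from the same beta integral as \cite{GLR}. For related one-variable estimates of potential kernels see \cite{NS} and \cite[Section 3.2]{GS}. What we believe to be new is the use of the formula above in the Dunkl setting and the treatment of all rank one cases by Lemma \ref{lem:Beta}.

Section 2 fixes the notation and records the facts about the Dunkl kernel that we take for granted. Section 3 deals with the Green function for an arbitrary root system, and Section 4 with the rank one estimates.

\section{Preliminaries}

Let $R\subset\RR^d$ be a root system with positive subsystem $R_+$, reflections $\sigma_\alpha$ and reflection group $W$, and let $k:R\to[0,\infty)$ be $W$-invariant. We write $\gamma=\sum_{\alpha\in R_+}k(\alpha)$ and, as in \cite{GLR}, assume throughout that
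\[
\lambda:=\gamma+d/2-1>0 .
\]
For a $C^2$ function $f$ on a $W$-invariant open set, the Dunkl Laplacian is $\Delta_kf=\Delta f+\sum_{\alpha\in R_+}k(\alpha)L_\alpha f$, where
\begin{equation}\label{Lalpha}
L_\alpha f(x)=\frac{2\langle\nabla f(x),\alpha\rangle}{\langle\alpha,x\rangle}-|\alpha|^2\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}.
\end{equation}
On the hyperplane $\langle\alpha,x\rangle=0$ this is extended by continuity, and Taylor's formula gives $L_\alpha f(x)=2|\alpha|^{-2}\partial_\alpha^2f(x)$ there. We call $f$ $\Delta_k$-harmonic if $\Delta_kf=0$. The dilations $f\mapsto f(r\,\cdot)$, $r>0$, clearly preserve this property.

We need two standard facts, for which \cite{Ro3} is a convenient source. First, the Dunkl kernel $E_k$ of \cite{Du1} is a smooth function on $\RR^d\times\RR^d$ such that, for $r\in\RR$,
\begin{equation}\label{Eprop}
\begin{gathered}
\Delta_kE_k(\cdot,y)=|y|^2E_k(\cdot,y),\\
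E_k(x,y)=E_k(y,x),\qquad E_k(rx,y)=E_k(x,ry).
\end{gathered}
\end{equation}
Second, by \cite{Ro2}, the intertwining operator is represented at $y$ by a probability measure $\mu_y$ on the convex hull $C(y)$ of the orbit $W.y$, and
\begin{equation}\label{Erep}
E_k(x,y)=\int_{C(y)}e^{\langle x,z\rangle}\,d\mu_y(z).
\end{equation}

Let $\BB$ be the open unit ball, $\s$ its boundary, and $\delta(x)=1-|x|$. Let $d_k$ be the integral of $\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}$ over $\s$, and put $C_k=1/(2\lambda d_k)$. With its usual normalization, the heat kernel is
\begin{equation}\label{HeatDef}
\Gamma_k(t,x,y)=c_k\,t^{-\lambda-1}e^{-(|x|^2+|y|^2)/4t}E_k(x,y/2t),\qquad c_k=\frac{C_k}{4^\lambda\Gamma(\lambda)}.
\end{equation}
It is positive by \eqref{Erep} and symmetric in $x,y$ by \eqref{Eprop}. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ with $C$ depending only on $d$, $R$ and $k$.

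\begin{lem}\label{lem:Max}
If $u\in C(\overline\BB)$ is $\Delta_k$-harmonic on $\BB$ and vanishes on $\s$, then $u=0$.
\end{lem}

\begin{proof}
For $\varepsilon>0$ the function $v=u+\varepsilon|x|^2$ satisfies $\Delta_kv=\varepsilon(2d+4\gamma)>0$. If $v$ attained its maximum over $\overline\BB$ at some $x\in\BB$, then its gradient would vanish at $x$, its Hessian would be nonpositive there, and $v(\sigma_\alpha x)\le v(x)$. This would give $\Delta_kv(x)\le0$. Hence $u\le v\le\max_\s v=\varepsilon$. Let $\varepsilon\to0$, and argue in the same way for $-u$.
\end{proof}

\begin{lem}\label{lem:Heat}
The heat kernel satisfies $\Delta_k\Gamma_k(t,\cdot,y)=\partial_t\Gamma_k(t,\cdot,y)$.
\end{lem}

\begin{proof}
Write $\Gamma_k=c_k\,gf$ with $g=t^{-\lambda-1}e^{-|x|^2/4t}$ and $f=e^{-|y|^2/4t}E_k(x,y/2t)$. On radial functions $\Delta_k=\partial_r^2+(2\lambda+1)r^{-1}\partial_r$, so $\Delta_kg=\partial_tg$. By \eqref{Eprop}, $\partial_tf=\Delta_kf-t^{-1}\langle x,\nabla f\rangle$. Since $g$ is $W$-invariant, \eqref{Lalpha} gives
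\[
\Delta_k(gf)=f\Delta_kg+g\Delta_kf+2\langle\nabla g,\nabla f\rangle=f\partial_tg+g\partial_tf.\qedhere
\]
\end{proof}

\section{The Green function of the ball}

For $x,y\in\RR^d$ and $z\in C(y)$ put
\[
A=A(x,y,z):=|x|^2+|y|^2-2\langle x,z\rangle .
\]
This is affine in $z$ and equals $|x-wy|^2$ at $z=wy$, $w\in W$. Therefore $A\ge\operatorname{dist}(x,W.y)^2$. By \eqref{Erep} and \eqref{HeatDef},
\begin{equation}\label{HeatRep}
\Gamma_k(t,x,y)=c_k\,t^{-\lambda-1}\int_{C(y)}e^{-A/4t}\,d\mu_y(z).
\end{equation}
Since $c_k\int_0^\infty t^{-\lambda-1}e^{-a/4t}dt=C_ka^{-\lambda}$ for $a\ge0$, Tonelli's theorem yields
\begin{equation}\label{Laplace}
\int_0^\infty e^{-\xi/4t}\,\Gamma_k(t,x,y)\,dt=C_k\int_{C(y)}(A+\xi)^{-\lambda}\,d\mu_y(z),\qquad\xi\ge0 .
\end{equation}
The Newton kernel $N_k(x,y)$ is, by definition, the value of \eqref{Laplace} at $\xi=0$.

\begin{lem}\label{lem:Newton}
For every $y\in\RR^d$, $N_k(\cdot,y)$ is $\Delta_k$-harmonic on $\RR^d\setminus W.y$.
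\end{lem}

\begin{proof}
Let $x$ range over a compact set at distance $r>0$ from $W.y$. By \eqref{HeatRep}, $\Gamma_k$ and its $x$-derivatives of order at most two are bounded by $Ct^{-\lambda-1}(1+t^{-2})e^{-r^2/4t}$. This function of $t$ is integrable on $(0,\infty)$ and tends to $0$ at both ends. Hence $N_k(\cdot,y)$ is $C^2$ off $W.y$, we may apply $\Delta_k$ under the integral sign, and Lemma \ref{lem:Heat} gives $\Delta_kN_k(\cdot,y)=\int_0^\infty\partial_t\Gamma_k(t,\cdot,y)\,dt=0$.
\end{proof}

From now on, for $x,y\in\overline\BB$, we let $\xi:=(1-|x|^2)(1-|y|^2)$, so that
\begin{equation}\label{xi}
|x|^2+|y|^2+\xi=1+|x|^2|y|^2 .
\end{equation}
We define $G_k:\overline\BB\times\overline\BB\to[0,\infty]$ by
\begin{equation}\label{GreenDef}
G_k(x,y):=\int_0^\infty\bigl(1-e^{-\xi/4t}\bigr)\,\Gamma_k(t,x,y)\,dt .
\end{equation}

\begin{thm}\label{thm:Green}
The kernel $G_k$ is the Green function of $\BB$ for $\Delta_k$: for each $y\in\BB$, $G_k(\cdot,y)$ is the only function $\overline\BB\to[0,\infty]$ with the following properties.
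\begin{enumerate}
\item[(i)] It is positive on $\BB$ and zero on $\s$.
\item[(ii)] It is continuous on $\overline\BB\setminus W.y$.
\item[(iii)] On $\BB$ it equals $N_k(\cdot,y)-h$ for some $h$ which is $\Delta_k$-harmonic on $\BB$.
\end{enumerate}
This function is $\Delta_k$-harmonic on $\BB\setminus W.y$. For all $x,y\in\overline\BB$ we have $G_k(x,y)=G_k(y,x)$ and
\begin{align}\label{GreenInt}
G_k(x,y)=C_k\int_{C(y)}\Bigl[&\bigl(|x|^2+|y|^2-2\langle x,z\rangle\bigr)^{-\lambda}\\
&-\bigl(1+|x|^2|y|^2-2\langle x,z\rangle\bigr)^{-\lambda}\Bigr]d\mu_y(z).\nonumber
\end{align}
For $x\ne0$ we also have
\begin{equation}\label{Kelvin}
G_k(x,y)=N_k(x,y)-|x|^{-2\lambda}N_k(x/|x|^2,y).
\end{equation}
\end{thm}

\noindent Formula \eqref{Kelvin} is the definition of $G_k$ in \cite{GLR}. The differences in \eqref{GreenInt} and \eqref{Kelvin} can be of the form $\infty-\infty$ only if $x,y\in\s$, and are then read as $0$.

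\begin{proof}
Symmetry and (i) are visible in \eqref{GreenDef}. Let $H(x,y)$ be the value of \eqref{Laplace} at our $\xi$, so that $G_k+H=N_k$. By \eqref{xi},
\[
A+\xi=1+|x|^2|y|^2-2\langle x,z\rangle=|x|^2A(x/|x|^2,y,z),
\]
the second equality for $x\neq0$. This is at least $(1-|x||y|)^2$, so $H$ is finite off $\s\times\s$, and \eqref{GreenInt} and \eqref{Kelvin} follow from \eqref{Laplace}.

Fix $y\in\BB$. If $y=0$, then $H(\cdot,y)$ is the constant $C_k$. If $y\ne0$, replace $(x,y)$ by $(|y|x,\,y/|y|)$ in \eqref{HeatDef}. By \eqref{Eprop} the Dunkl kernel does not change, and by \eqref{xi} the sum $|x|^2+|y|^2$ increases by $\xi$. Thus $\Gamma_k$ is multiplied by $e^{-\xi/4t}$, and integration in $t$ gives
\[
H(x,y)=N_k\bigl(|y|x,\,y/|y|\bigr).
\]
The orbit of $y/|y|$ lies on $\s$. So, by Lemma \ref{lem:Newton}, the right-hand side is $\Delta_k$-harmonic in $x$ on the ball $|x|<1/|y|$, which contains $\overline\BB$. This proves (iii). Applying Lemma \ref{lem:Newton} to $N_k(\cdot,y)$ as well, we get (ii) and the harmonicity on $\BB\setminus W.y$.

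Finally, take any function satisfying (i)--(iii). As $W.y$ is a finite subset of $\BB$, the corresponding $h$ extends continuously to $\overline\BB$, with $h=N_k(\cdot,y)=H(\cdot,y)$ on $\s$. Lemma \ref{lem:Max} gives $h=H(\cdot,y)$, which proves uniqueness.
\end{proof}

\begin{thm}\label{thm:Bound}
Let $x,y\in\BB$ and $D:=\delta(x)\delta(y)$. Then
\begin{align*}
G_k(x,y)&\asymp\int_{C(y)}\frac{\xi\,d\mu_y(z)}{(A+\xi)A^\lambda}\asymp\int_{C(y)}\frac{D\,d\mu_y(z)}{(A+D)A^\lambda}\\
&\asymp\int_{C(y)}A^{-\lambda}\Bigl(1\wedge\frac DA\Bigr)d\mu_y(z).
\end{align*}
\end{thm}

\begin{proof}
The bracket in \eqref{GreenInt} equals $A^{-\lambda}(1-u^\lambda)$ with $u=A/(A+\xi)\in[0,1]$. By Bernoulli's inequality, $1-u^\lambda$ lies between $1-u$ and $\lambda(1-u)$. It remains to note that $1-u=\xi/(A+\xi)$ and $D\le\xi\le4D$.
\end{proof}

\section{Sharp estimates in rank one}

Let now $d\ge2$, $R=\{\pm e_1\}$ and $k>0$, so that $\lambda=k+d/2-1$ and the reflection is $\sigma x=(-x_1,x_2,\dots,x_d)$. Dunkl's formula for the intertwining operator \cite[Theorem 5.1]{Du1} says that $\mu_y$ is the law of $(1-s)y+s\,\sigma y$, where $s\in(0,1)$ has density proportional to $s^{k-1}(1-s)^k$. With $a=|x-y|^2$ and $b=|x-\sigma y|^2$, it follows that for measurable $f\ge0$,
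\begin{equation}\label{Beta}
\int_{C(y)}f(A)\,d\mu_y=\frac1{B(k,k+1)}\int_0^1f\bigl((1-s)a+sb\bigr)s^{k-1}(1-s)^k\,ds .
\end{equation}
We use the abbreviations
\begin{gather*}
\Phi=|x-y|\vee|x-\sigma y|,\qquad\Psi=|x-y|\wedge|x-\sigma y|,\\
\eta=|x_1y_1|,\qquad\ell(u)=1\vee\log u .
\end{gather*}
The estimates below hold in $[0,\infty]$, with $c/0=\infty$ for $c>0$. Their right-hand sides are read as $\infty$ when $\Phi=0$.

\begin{thm}\label{thm:RankOne}
Let $x,y\in\BB$ and $D=\delta(x)\delta(y)$.
\begin{enumerate}
\item[1.] For $d=2$,
\[
G_k(x,y)\asymp\frac1{\Phi^{2k}}\Bigl(1\wedge\frac D{|x-y|^2}\Bigr)\,\ell\Bigl(\frac{\eta\wedge D}{|x-y|^2}\Bigr)\,\ell\Bigl(\frac{\eta}{D\vee|x-\sigma y|^2}\Bigr).
\]
\item[2.] For $d=3$,
\[
G_k(x,y)\asymp\frac1{\Phi^{2k}|x-y|}\Bigl(1\wedge\frac{\sqrt D}{|x-y|}\Bigr)\Bigl(1\wedge\frac{\sqrt D}{\Psi}\Bigr).
\]
\item[3.] For $d=4$,
\[
G_k(x,y)\asymp\frac1{\Phi^{2k}|x-y|^2}\Bigl(1\wedge\frac D{\Psi^2}\Bigr)\,\ell\Bigl(\frac{\eta\wedge D}{|x-\sigma y|^2}\Bigr).
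\]
\item[4.] For $d\ge5$,
\[
G_k(x,y)\asymp\frac1{\Phi^{2k}|x-y|^2\,\Psi^{d-4}}\Bigl(1\wedge\frac D{\Psi^2}\Bigr).
\]
\end{enumerate}
\end{thm}

\noindent All four estimates come from the next lemma. It says that an integral of the form \eqref{Beta} is determined, up to constants, by the height and the width of a single maximum.

\begin{lem}\label{lem:Beta}
Fix $\kappa,\kappa',\lambda>0$ and put $p=\kappa-\lambda$. For $0<m\le M<\infty$ and $0<D\le\infty$ let
\[
f(t)=t^{-\lambda}(1\wedge D/t),\qquad\varphi(t)=t^\kappa f(t)=t^p\wedge Dt^{p-1}.
\]
The points at which $\varphi$ attains its maximum over $[m,M]$ form an interval $[t_0,t_1]$, and
\[
J:=\int_0^1f\bigl((1-s)m+sM\bigr)s^{\kappa-1}(1-s)^{\kappa'-1}ds\;\asymp\;M^{-\kappa}\varphi(t_0)\,\ell(t_1/t_0),
\]
with constants depending only on $\kappa,\kappa',\lambda$.
\end{lem}

\begin{proof}
The function $f$ is decreasing, $f(2t)\ge2^{-\lambda-1}f(t)$, and $(1-s)m+sM$ lies between $m\vee sM$ and $2(m\vee sM)$. So we may replace $f((1-s)m+sM)$ by the nonincreasing function $g(s)=f(m\vee sM)$. The integral over $[\frac12,1]$ is then at most a constant times $g(\frac12)$, and the integral over $[0,\frac12]$ is at least a constant times $g(\frac12)$. Hence $J\asymp\int_0^{1/2}g(s)s^{\kappa-1}ds$ for each $\kappa'$, and we may take $\kappa'=1$. The substitution $t=sM$ gives
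\begin{equation}\label{Reduced}
M^\kappa J\asymp\int_0^Mf(m\vee t)\,t^{\kappa-1}dt=\frac{\varphi(m)}\kappa+I,\qquad I:=\int_m^M\varphi(t)\,\frac{dt}t .
\end{equation}

As a function of $\log t$, $\log\varphi$ is concave and piecewise affine, with slopes in $\{p,p-1\}$. So its maximum points form an interval $[t_0,t_1]$. If $c$ is the least nonzero number among $|p|$ and $|p-1|$, then $\varphi(t)/\varphi(t_0)$ is at most $(t/t_0)^c$ on $[m,t_0]$ and at most $(t_1/t)^c$ on $[t_1,M]$. Consequently
\[
\varphi(t_0)\log(t_1/t_0)\le I\le\varphi(t_0)\bigl(\log(t_1/t_0)+2/c\bigr).
\]
Moreover $|\varphi'(t)|\le(|p|+1)\varphi(t)/t$ almost everywhere, so
\[
\varphi(m)\le\varphi(t_0)\le\varphi(m)+(|p|+1)I .
\]
The last two displays show that \eqref{Reduced} is comparable to $\varphi(t_0)\ell(t_1/t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RankOne}]
Put $m=a\wedge b=\Psi^2$ and $M=a\vee b=\Phi^2$, and note that $M=m+4\eta$. Suppose first that $m>0$. By Theorem \ref{thm:Bound} and \eqref{Beta}, with $s$ replaced by $1-s$ if $a>b$, we have $G_k(x,y)\asymp J$, where
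\[
\begin{array}{llll}
(\kappa,\kappa')=(k,k+1),& p=1-d/2,& M^{-\kappa}=\Phi^{-2k}&\text{if }a\le b,\\[3pt]
(\kappa,\kappa')=(k+1,k),& p=2-d/2,& M^{-\kappa}=\Phi^{-2k}|x-y|^{-2}&\text{if }a>b.
\end{array}
\]
Let $D_*$ be the point of $[m,M]$ nearest to $D$. Since $\varphi(t)=t^p$ for $t\le D$ and $\varphi(t)=Dt^{p-1}$ for $t\ge D$, the maximum is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
p&a\le b&a>b&[t_0,t_1]&\varphi(t_0)\,\ell(t_1/t_0)\\ \hline
<0&d\ge3&d\ge5&\{m\}&m^p\bigl(1\wedge\frac Dm\bigr)\\
0&d=2&d=4&[m,D_*]&\bigl(1\wedge\frac Dm\bigr)\,\ell\bigl(\frac{M\wedge D}m\bigr)\\
1/2&&d=3&\{D_*\}&\sqrt{M\wedge D}\,\bigl(1\wedge\sqrt{D/m}\,\bigr)\\
1&&d=2&[D_*,M]&(M\wedge D)\,\ell\bigl(\frac M{m\vee D}\bigr)
\end{array}
\]
By Lemma \ref{lem:Beta}, $G_k(x,y)$ is comparable to $M^{-\kappa}$ times the last column. This remains true for $m=0<M$, as we see by letting $m\downarrow0$ in $J$ and using monotone convergence. If $M=0$, then $A\equiv0$ and $G_k(x,y)=\infty$.

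Inside $\ell$ we may replace $M$ by $\eta$. Indeed, if $\eta>m$, then $M\asymp\eta$, and if $\eta\le m$, then the argument of $\ell$ is at most $5$ both before and after the replacement. The resulting expressions are those of the theorem, because a factor $\ell$ there equals $1$ whenever its denominator is at least $\Phi^2\ge\eta$.
\end{proof}

The same table gives the other two kernels. Recall that Dunkl's Poisson kernel of $\BB$ is
\[
P_k(x,y)=(1-|x|^2)\int_{C(y)}A^{-\lambda-1}\,d\mu_y(z),\qquad x\in\BB,\ y\in\s .
\]

\begin{cor}\label{cor:NP}
For $x,y\in\RR^d$,
\[
N_k(x,y)\asymp\frac1{\Phi^{2k}}\times
\begin{cases}
\ell\bigl(\eta/|x-y|^2\bigr),&d=2,\\
|x-y|^{-1},&d=3,\\
|x-y|^{-2}\,\ell\bigl(\eta/|x-\sigma y|^2\bigr),&d=4,\\
|x-y|^{-2}\,\Psi^{4-d},&d\ge5.
\end{cases}
\]
For $x\in\BB$ and $y\in\s$,
\[
P_k(x,y)\asymp\frac{1-|x|^2}{\Phi^{2k}|x-y|^2}\times
\begin{cases}
\ell\bigl(\eta/|x-\sigma y|^2\bigr),&d=2,\\
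\Psi^{2-d},&d\ge3.
\end{cases}
\]
\end{cor}

\begin{proof}
The preceding estimate of $J$ holds for all $x,y\in\RR^d$ and all $D\in(0,\infty]$. By \eqref{Laplace} and \eqref{Beta}, the choice $D=\infty$ gives $N_k$. For $P_k/(1-|x|^2)$ we take $D=\infty$ and replace $\lambda$ by $\lambda+1$, which amounts to replacing $d$ by $d+2$ in the table.
\end{proof}

\begin{remark}
For an arbitrary root system, \eqref{GreenDef} and the relation $1-e^{-u}\asymp1\wedge u$, $u\ge0$, give
\[
G_k(x,y)\asymp\int_0^\infty\Bigl(1\wedge\frac{\delta(x)\delta(y)}t\Bigr)\Gamma_k(t,x,y)\,dt,\qquad x,y\in\BB .
\]
Thus upper and lower bounds for the heat kernel, such as those of Dziuba\'nski and Hejna \cite{DH}, pass to the Green function by one integration, without any further information on the measures $\mu_y$.
\end{remark}

\end{document}
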